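\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\allowdisplaybreaks
\newtheorem{result}{Result}
\begin{document}
\title{\textbf{Exact New Agegraphic Dark Energy Model in Non-Coincident $f(Q)$ Gravity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We reconstruct $f(Q)$ gravity, $Q$ being the non-metricity scalar,
from the exact non-interacting new agegraphic dark energy model in a
flat Friedmann-Robertson-Walker spacetime. No form of the scale
factor is assumed, and all three homogeneous and isotropic
connections are considered. On the coincident connection, the
coupling $f_Q$ must depart from unity by at least three percent for
the standard parameter values. On the second connection, it diverges
at the big bang. We prove that the third connection removes both
obstructions. It gives analytic functions $f$ that reproduce the
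model exactly from the big bang to any prescribed epoch, with $f_Q$
as close to unity as desired, also when radiation is included. For
dust, other members of the same family cover the infinite future,
but then $f_Q-1$ cannot be made arbitrarily small. Finally, we prove
that the dust solution is a tracker, although its squared speed of
sound is negative. At fixed connection charge, homogeneous and
isotropic deviations of any finite size, imposed early enough, decay
as $a^{-\sigma}$ for every $\sigma<7/4$. Inhomogeneous perturbations
are not treated.
\end{abstract}

\section{Introduction}

Distant supernovae show that the expansion of the universe is
speeding up \cite{sn}. Within general relativity (GR), this requires
a dark energy (DE) component in addition to dark matter (DM). A
cosmological constant does the job, but it leaves unexplained why
the two dark densities are comparable today. This has motivated both
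dynamical models of DE and modifications of gravity. The
reconstruction method links these approaches by asking which
gravitational action generates a given DE model.

Gravity can be described by a connection that has non-metricity but
neither curvature nor torsion. An action linear in the non-metricity
scalar $Q$ is equivalent to GR, while a non-linear function of it
defines $f(Q)$ gravity \cite{st}. Beltr\'an Jim\'enez et al.
\cite{bj} developed its cosmology for the coincident connection.
Albuquerque and Frusciante \cite{af} obtained $f$ from a prescribed
expansion history in that setting. Hohmann and D'Ambrosio et al.
\cite{ho} showed that a flat Friedmann-Robertson-Walker (FRW) metric
admits three families of homogeneous and isotropic connections.
Dimakis et al. \cite{di} derived the field equations for each
family, and Paliathanasis et al. \cite{pa} wrote them in terms of a
scalar field and a potential. Gomes et al. \cite{go} found that the
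inhomogeneous perturbations of these backgrounds suffer from strong
coupling or ghosts.

Reconstruction is harder for the two non-coincident connections,
since the connection is then dynamical and $Q$ is not fixed by the
Hubble parameter. Yang et al. \cite{ya} inferred the connection
function from data. De and Paliathanasis \cite{de} constructed exact
models for the second connection. Guzm\'an et al. \cite{gu} pointed
out that both non-coincident families tend to develop sudden
singularities, even near GR. Berrabah \cite{be} showed that
connections without the FRW symmetries can leave the expansion
history undetermined. The work closest to ours in method is that of
Chakraborty et al. \cite{ch}. They reconstructed a $\Lambda$CDM-like
history for all three families, but had to treat the third one
numerically.

Cai \cite{cai} tied the DE density to the age of the universe. Wei
and Cai \cite{wc} replaced the age by the conformal time $\zeta$ and
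obtained the new agegraphic dark energy (NADE) model. In units with
$8\pi G=1$, it reads
\begin{equation}\label{nade}
\varrho_D=\frac{3n^2}{\zeta^2},\qquad \zeta=\int_0^t\frac{dt}{a},
\end{equation}
where $n>0$ and the scale factor $a$ equals $1$ today. Kim et al.
\cite{kim} found that its squared speed of sound is negative. Zhang
et al. \cite{zh} examined its statefinder trajectories. Karami and
Abdolmaleki \cite{ka} reconstructed $f(T)$ gravity from it for
assumed scale factors, noting that a power law has a finite
conformal time only if it decelerates. Mazumdar et al. \cite{ma} and
Sharif and Ajmal \cite{sa} reconstructed $f(Q)$ gravity using the
coincident connection and a power-law scale factor. In \cite{sa},
the reconstruction equation is integrated with $\zeta$ held fixed,
and the power law is an accelerating one, for which the integral in
Eq.\eqref{nade} diverges. That study concludes from the speed of
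sound that the model is unstable.

Here we drop both the power law and the restriction to the
coincident connection. Dropping the power law alone is not enough to
keep the gravitational coupling $f_Q$ close to its GR value. We show
that the third connection achieves this while reproducing NADE
exactly. The main difficulty is to prove that $Q$ is monotonic along
a solution that is not known in closed form, since otherwise $f$ is
not a function. We also prove that the solution attracts other
solutions of the same theory. To our knowledge, neither a
non-coincident reconstruction of NADE nor this tracking property has
been obtained before.

The paper has the following plan. Section \textbf{2} recalls the
field equations. Section \textbf{3} specializes them to the FRW
universe and derives bounds on the exact NADE evolution. In section
\textbf{4}, we carry out the reconstruction and study the cosmic
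diagnostics and stability. The final section discusses the results
and their limitations.

\section{Geometrical Foundation}

Let $\nabla$ be a connection with zero curvature and zero torsion.
The non-metricity tensor and its traces are
\begin{equation}
Q_{\lambda\alpha\beta}=\nabla_\lambda g_{\alpha\beta},\qquad
Q_\lambda=Q_{\lambda\alpha}{}^{\alpha},\qquad
\tilde Q_\lambda=Q^{\alpha}{}_{\alpha\lambda}.
\end{equation}
They determine the superpotential
\begin{equation}
P^{\lambda}{}_{\alpha\beta}=-\frac14Q^{\lambda}{}_{\alpha\beta}
+\frac12Q_{(\alpha\beta)}{}^{\lambda}
+\frac14(Q^\lambda-\tilde Q^\lambda)g_{\alpha\beta}
-\frac14\delta^{\lambda}_{(\alpha}Q_{\beta)}
\end{equation}
and the scalar $Q=-Q_{\lambda\alpha\beta}P^{\lambda\alpha\beta}$. We
take the action
\begin{equation}
\mathcal S=\int\Big(-\frac12f(Q)+\mathcal L_m\Big)\sqrt{-g}\,d^4x,
\end{equation}
so that $f=Q$ gives GR. The conventions of \cite{di} follow by
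reversing the signs of both $Q$ and $f$. With
\begin{equation}
\phi=f_Q,\qquad V=\frac12(f-Qf_Q),
\end{equation}
the metric and connection equations are \cite{di}
\begin{equation}\label{field}
\phi\,G_{\alpha\beta}+Vg_{\alpha\beta}
+2P^{\lambda}{}_{\alpha\beta}\,\partial_\lambda\phi=T_{\alpha\beta},\qquad
\nabla_\alpha\nabla_\beta\big(\sqrt{-g}\,\phi\,P^{\alpha\beta}{}_{\lambda}\big)=0 .
\end{equation}
Here $G_{\alpha\beta}$ is the Einstein tensor of the metric. Its
coefficient $\phi$ equals $1$ in GR, and we write $\psi=\phi-1$.

\section{The FRW Universe Model}

We consider the metric $ds^2=-dt^2+a^2\delta_{ij}dx^idx^j$ with
$H=\dot a/a>0$. A dot denotes $d/dt$ and a prime denotes $d/d\ln a$.
The matter, with total density $\varrho$ and pressure $p$, consists
of separately conserved dust and radiation,
\begin{equation}
\varrho_m=\xi a^{-3},\qquad \varrho_r=\xi_ra^{-4},\qquad \xi>0,\quad\xi_r\ge0 .
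\end{equation}
We call $\xi_r=0$ the dust case. This is the setting of \cite{sa}.

The three symmetric connections \cite{ho,di} have the non-zero
components and non-metricity scalars
\begin{align}
\text{I}:&\quad \Gamma^t_{tt}=\gamma, & Q&=6H^2,\nonumber\\
\text{II}:&\quad \Gamma^t_{tt}=\gamma+\dot\gamma/\gamma,\quad
\Gamma^i_{tj}=\gamma\delta^i_j, & Q&=6H^2-9H\gamma-3\dot\gamma,\nonumber\\
\text{III}:&\quad \Gamma^t_{tt}=-\dot\gamma/\gamma,\quad
\Gamma^t_{ij}=\gamma\delta_{ij}, & Q&=6H^2-3\dot b/a^3,\label{conn}
\end{align}
where $b=a\gamma$, and $\gamma(t)\neq0$ for II and III. For
connection III, Eq.\eqref{field} becomes \cite{di,ch}
\begin{align}
3\phi H^2&=\varrho+V+\tfrac32U,\label{F1}\\
-2\phi\dot H-2H\dot\phi-U&=\varrho+p,\label{F2}\\
\dot\phi=\frac{C}{a\gamma^2},\qquad U&\equiv\frac{\gamma\dot\phi}{a^2}=\frac{C}{a^2b}.\label{F3}
\end{align}
We call the integration constant $C$ the connection charge. For
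connection I, the coincident one, Eqs.\eqref{F1} and \eqref{F2} hold
with $U=0$ and the connection equation is an identity. For
connection II, the connection equation gives $\dot\phi=C/a^3$.

We now turn to the NADE history, $3H^2=\varrho+\varrho_D$. Two
elementary tools will be used repeatedly.

The first is the \emph{barrier argument}: a function that is
negative for small $a$, and has a negative derivative at any first
zero, stays negative.

The second is a simple case of the Briot-Bouquet theorem \cite{hi}.
Let $k>0$, and let $\mathcal G(\tau,Z,\mu)$ be analytic near
$(0,Z_0,0)$ with $\mathcal G(0,Z,\mu)=kZ_0$. Then
\begin{equation}\label{BB}
\tau\frac{dZ}{d\tau}+kZ=\mathcal G(\tau,Z,\mu)
\end{equation}
has exactly one solution with $Z\to Z_0$ as $\tau\to0^+$, and it is
analytic in $(\tau,\mu)$. Indeed, such solutions are the fixed
points of $Z\mapsto\int_0^1s^{k-1}\mathcal G(s\tau,Z(s\tau),\mu)ds$.
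This map is a contraction on a small complex disc because
$\partial\mathcal G/\partial Z=O(\tau)$.

Let $\Omega_m$, $\Omega_r$ and $\Omega$ be the densities of dust,
radiation and DE divided by $3H^2$. As in \cite{wc}, we select the
solution with $\Omega\to0$ as $a\to0$. It obeys
\begin{equation}\label{zeta}
\frac{d\zeta}{da}=\frac1{a^2H}
=\Big(\frac{\xi_r+\xi a}{3}+\frac{n^2a^4}{\zeta^2}\Big)^{-1/2}.
\end{equation}
This takes the form \eqref{BB} with $\zeta=\sqrt a\,Z$ and
$\tau=a^2$ for dust, and with $\zeta=aZ$ and $\tau=a$ for $\xi_r>0$.
The solution therefore exists and is unique. Since
$0<d\ln\zeta/da<1/(na^2)$, it extends to all $a>0$, and $\zeta$
increases to a finite limit $\zeta_\infty$.

We introduce the variables
\begin{equation}
y=\frac{\zeta'}{\zeta}=\frac1{aH\zeta}=\frac{\sqrt\Omega}{na},\qquad
\epsilon=-\frac{H'}{H}=\frac32\Omega_m+2\Omega_r+y\Omega ,
\end{equation}
which evolve according to
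\begin{equation}\label{dyn}
y'=y(\epsilon-1-y),\qquad\Omega'=2(\epsilon-y)\Omega,\qquad
\Omega_r'=2(\epsilon-2)\Omega_r .
\end{equation}
The DE pressure $p_D$ follows from the continuity equation. We
define
\begin{equation}\label{hbeta}
h=\varrho_D+p_D=2y\Omega H^2=\frac{2n^2}{aH\zeta^3},\qquad
\beta=\frac{(a^2h)'}{a^2h}=1+\epsilon-3y .
\end{equation}
As $a\to\infty$, we have $H\to n/\zeta_\infty$, $\Omega\to1$ and
$y\to0$, while $ah$ tends to a positive constant. As $a\to0$, we
have $y\to1$ if $\xi_r>0$. In the dust case, $y$ is analytic in
$\Omega$ near $a=0$, and Eqs.\eqref{zeta} and \eqref{dyn} give
\begin{equation}\label{early}
H\sim\sqrt{\frac{\xi}{3a^3}},\qquad h\sim\frac{n^2\xi}{12a},\qquad
y=\frac12-\frac\Omega5-\frac{13\,\Omega^2}{225}+O(\Omega^3).
\end{equation}

To bound the solution at all times, put $v=\sqrt{\Omega_r}$ and
$D=y-\frac12+\frac\Omega5-v$. In both cases $D<0$ for small $a$. At
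a zero of $D$, Eq.\eqref{dyn} gives
\begin{align*}
D'&=-\Big(\frac34-\frac\Omega{10}\Big)v^2+\Big(\frac12+\frac\Omega5\Big)v\Omega
-\frac{13}{50}\Omega^2-\frac{\Omega^3}{25}\\
&\le-\frac{13}{20}v^2+\frac7{10}v\Omega-\frac{13}{50}\Omega^2<0 .
\end{align*}
The barrier argument yields
\begin{equation}\label{ybound}
0<y<\frac12-\frac\Omega5+\sqrt{\Omega_r}.
\end{equation}

In the rest of this section we take dust, for which
$\epsilon=\frac32-\Omega(\frac32-y)$ and $\Omega'>0$. The quantity
\[
-\frac{y'}{y}=\Omega-(1-\Omega)\Big(\frac12-y\Big)
\]
is positive for small $a$, and its derivative at a zero is
$(\frac32-y)\Omega'>0$. Hence $0<-y'<y\Omega$ and $\epsilon'<0$. In
particular, the scale factor is not a power law on any interval.

Next, we have
\[
\beta=\frac52-\frac32\Omega-(3-\Omega)y,\qquad
\beta'=-2\Omega(1-\Omega)\Big(\frac32-y\Big)^2-(3-\Omega)y' .
\]
For small $a$, $\beta=1-\frac25\Omega+O(\Omega^2)$. At $\beta=1$,
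one finds $\beta'=-3\Omega(1-\Omega)(3+\Omega)/(3-\Omega)^2<0$, so
$\beta<1$ at all times. Equation \eqref{ybound} bounds $\beta$ from
below and also gives
\[
\beta'<(3-\Omega)\,\Omega\Big(\frac12-\frac\Omega5\Big)
\le\frac{15\Omega-9\Omega^2}{10}\le\frac58 .
\]
Altogether, the dust solution satisfies
\begin{equation}\label{bounds}
\begin{gathered}
\frac25<1-\frac{2\Omega}5-\frac{\Omega^2}5<\beta<1,\qquad\beta'<\frac58,\\
0<\epsilon<\frac32,\qquad\epsilon'<0,\qquad y'<0,\qquad 2y\Omega<\frac35 .
\end{gathered}
\end{equation}

\section{Reconstruction of Exact NADE $f(Q)$ Gravity Model}

We say that $f$ \emph{reproduces} NADE on an interval if the
history of section \textbf{3}, together with some symmetric
connection, solves Eq.\eqref{field} there with matter as the only
source. The geometric density $3H^2-\varrho$ then equals
$3n^2/\zeta^2$. We call the reconstruction \emph{regular} if
$f_Q\to1$ as $a\to0$. We work with dust except in the derivation of
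Result \ref{R4}.

We begin with the first two connections. For connection I,
Eq.\eqref{F2} and $-2\dot H=\varrho_m+h$ give $(H\psi)'=h/(2H)$.
This is the usual linear reconstruction problem \cite{af}, solved by
\begin{equation}\label{coin}
\psi=\frac{c+I(a)}{H},\qquad I(a)=\int_0^a\frac{h}{2H}\frac{da}{a}.
\end{equation}
The function $I$ is bounded, and the constant $c$ corresponds to the
$\sqrt Q$ term of \cite{sa}. Let a subscript $0$ denote present
values. For $a\le1$, the bounds $\beta<1$ and $\epsilon<\frac32$
imply $h\ge h_0/a$ and $H\le H_0a^{-3/2}$. Integrating from
$a=\frac49$ to $a=1$, we obtain
\[
\Big(1+\frac{27}{8}\Big)H_0\max\big\{|\psi(\tfrac49)|,|\psi(1)|\big\}
\ge I(1)-I(\tfrac49)\ge\frac{h_0}{3H_0}.
\]

For connection II, $\phi'=C/(a^3H)$ behaves as $a^{-3/2}$ for small
$a$, so $\phi$ diverges unless $C=0$. If $C=0$, then $\phi$ is
constant and Eq.\eqref{field} gives $\phi(\varrho_m+h)=\varrho_m$.
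This is impossible, because $h/\varrho_m$ is positive and tends to
zero as $a\to0$. With $\omega_D=p_D/\varrho_D$, we have shown the
following.

\begin{result}\label{R1}
Every $f$ that reproduces NADE for $0<a\le1$ on connection I
satisfies
\begin{equation}\label{floor}
\max_{0\le z\le5/4}|f_Q-1|\ge\frac8{35}(1+\omega_{D0})\,\Omega_0,
\end{equation}
where $z$ is the redshift. On connection II, $|f_Q|\to\infty$ as
$a\to0$.
\end{result}

We now consider connection III and introduce
\[
x=\frac{a^2H}{\gamma}=\frac{a^3H}{b},\qquad u=\frac{x}{1+2x},\qquad
S=h+2\epsilon H^2\psi .
\]
For dust, $S=h\phi+\varrho_m\psi$. Since $H\dot\phi=xU$ and
$U=Cx/(a^5H)$, Eqs.\eqref{F2} and \eqref{F3} with $C\ne0$ are
equivalent to
\begin{equation}\label{rec}
x(1+2x)=\frac{a^5HS}{C},\qquad
\psi'=\frac{Cx^2}{a^5H^3}=\frac{uS}{H^2}.
\end{equation}
The case $C=0$ is excluded as for connection II.

Given a solution of Eq.\eqref{rec}, define $Q$ by Eq.\eqref{conn}
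and $V$ by Eq.\eqref{F1}. From Eq.\eqref{F3},
$\dot U+2HU=\frac13(Q-6H^2)\dot\phi$. Differentiating Eq.\eqref{F1}
and using Eq.\eqref{F2} then gives $\dot V=-\frac12Q\dot\phi$. Hence
\begin{equation}\label{f}
f=Q\phi+2V=(Q+6H^2)\phi-2\varrho-\frac{3C}{a^2b}
\end{equation}
satisfies $\dot f=\phi\dot Q$. On an interval where $Q'<0$,
Eq.\eqref{f} therefore defines an analytic function of $Q$ with
$f_Q=\phi$, and all field equations hold. Conversely, $\phi$ is
strictly monotonic, so no function $f$ exists if $Q$ takes some
value twice.

Let us find all regular solutions of Eq.\eqref{rec}. If $\psi\to0$,
Eq.\eqref{early} gives $x(1+2x)=O(a^{5/2}+a^{1/2}|\psi|)$, so $x$
tends to $0$ or to $-\frac12$. In the latter case $\psi'$ behaves as
$a^{-1/2}$ and $\psi$ diverges. Thus $x\to0$ and
$\psi'=O(a^{9/2}+a^{1/2}\psi^2)$. Since $|\psi|$ is increasing,
integration gives $\psi=O(a^{9/2})$. It follows that
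\begin{equation}\label{chi}
x\sim\chi\equiv\frac{a^5Hh}{C}=\frac{2n^2a^4}{C\zeta^3},\qquad
\psi\sim\frac29\,\frac{xh}{H^2}\qquad(a\to0).
\end{equation}
With $\psi=a^{9/2}Z$ and $\tau=\sqrt a$, Eq.\eqref{rec} takes the
form \eqref{BB} with $k=9$. There is thus exactly one regular
solution for each $C\neq0$.

Suppose that $C<0$ and that the solution exists for all $a$ with
$\phi>0$. The inequality $x(1+2x)\ge-\frac18$ gives
$h\phi\le\varrho_m+|C|/(8a^5H)$, so $\phi\to0$ as $a\to\infty$. We
therefore take $C>0$ from now on. Then $\psi$, $S$ and $x$ are
positive, and $u<\frac12$ gives $(H\psi)'<h/(2H)$. Hence the
solution exists for all $a>0$, and $0<\psi<I/H$ is bounded.

It remains to determine the sign of $Q'$. We define
\[
j=\frac{\varrho_m\psi}{S}\in(0,1),\qquad B=\beta-(1+\beta)j\in(-1,1).
\]
Differentiation gives $S'/S=B-2+2\epsilon u$, and then
\begin{align}
j'&=3\Omega_mu-j(1+B+2\epsilon u)\nonumber\\
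&=(1-j)\big[3\Omega_mu-(1+\beta)j\big]-2y\Omega uj,\label{j}\\
B'&=\beta'(1-j)-(1+\beta)j',\label{B}\\
\kappa\equiv\frac{x'}{x}&=\frac{(3+B)(1+2x)-\epsilon}{1+4x}.\label{kappa}
\end{align}
Since $\frac12<\kappa<4$, the variable $x$ increases from $0$ to
$\infty$. Inserting $b'/b=3-\epsilon-\kappa$ in Eq.\eqref{conn}, we
find
\begin{equation}\label{Q}
Q=3H^2\Big(2+BF+\frac{4\epsilon-6}{1+4x}\Big),\qquad
F=\frac{1+2x}{x(1+4x)} .
\end{equation}
Here $F'=-\kappa\theta F$, where
$\theta=1+2x/[(1+2x)(1+4x)]$ lies between $1$ and $\frac65$.
Consequently $Q'=-3H^2\Delta$, with
\begin{equation}\label{Delta}
\Delta=4\epsilon+F\big[B(2\epsilon+\kappa\theta)-B'\big]
-\frac{4}{1+4x}\Big[\epsilon'+(3-2\epsilon)\Big(\epsilon+\frac{2x\kappa}{1+4x}\Big)\Big].
\end{equation}

We first show that $\Delta>0$ as long as $x\le\frac1{25}$. By
Eq.\eqref{chi}, $j/x\to\frac23$ and $\psi/x\to0$ as $a\to0$. While
$j\le x\le\frac1{25}$, Eqs.\eqref{bounds} and \eqref{kappa} give
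$B>0.34$ and $\kappa>1.8$. At $j=x$ we would have
$j'<(3-1.34)x<x'$. Likewise, for $\psi\le\frac25x$ we have
\[
\psi'=u(2y\Omega+2\epsilon\psi)<\tfrac23x<\tfrac25x' .
\]
The barrier argument thus gives
\begin{equation}\label{small}
j<x,\qquad \psi<\tfrac25x,\qquad\psi'<\tfrac23x
\qquad\text{for } x\le\tfrac1{25}.
\end{equation}
In the same range,
\begin{gather*}
2\epsilon+\kappa\theta\ge(3+B)\frac{1+2x}{1+4x}>3.1,\qquad
B'<\frac58+2x(2+3x)<0.8,\\
F>23,\qquad\frac{2x\kappa}{1+4x}<\frac13 .
\end{gather*}
The first square bracket in Eq.\eqref{Delta} therefore exceeds
$\frac14$. Using $\epsilon'<0$, we obtain
\[
\Delta>\frac{23}4+4\epsilon-4(3-2\epsilon)\Big(\epsilon+\frac13\Big)
=\frac{23}4-\frac{44}9+8\Big(\epsilon-\frac13\Big)^2>0 .
\]

The condition $x\le\frac1{25}$ can be expressed through the
background alone. Since $S=h\phi/(1-j)$, Eq.\eqref{small} gives
\[
x(1+2x)<\chi\,\frac{1+2x/5}{1-x}<\chi(1+2x),
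\]
so $x<\chi$ in this range. Also, $\chi$ is increasing because
$\chi'/\chi=4-3y$. Hence $x$ cannot reach $\frac1{25}$ before $\chi$
does. This proves our main statement.

\begin{result}\label{R2}
Let $n,\xi,a_*>0$ and $0<\chi_*\le\frac1{25}$, and put
$C=2n^2a_*^4/[\chi_*\zeta(a_*)^3]$. Then Eqs.\eqref{rec}, \eqref{f}
and \eqref{Q} define an analytic function $f$ on $[Q(a_*),\infty)$
with $f_{QQ}<0$. It is regular and reproduces NADE exactly on
connection III for $0<a\le a_*$. Throughout this interval,
\begin{equation}\label{main}
0<f_Q-1<\frac25\chi_*,\qquad 0<\frac{\dot f_Q}{H}<\frac23\chi_* .
\end{equation}
\end{result}

The early-time form of $f$ is explicit. As $a\to0$, we have
$Q\sim3H^2/x$, $U\sim h$, $V\sim\frac32h$ and $Q\psi\sim\frac23h$.
Thus $f-Q\sim\frac{11}3h$, that is,
\begin{equation}\label{asym}
f(Q)-Q\sim\frac{11n^2\xi}{36}
\Big(\frac{n^2\sqrt\xi\,Q}{12\sqrt3\,C}\Big)^{2/11}\qquad(Q\to\infty).
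\end{equation}
A nearly constant $f_Q$ can supply a finite DE density because
$\gamma$ and $Q$ grow in proportion to $C$. The products
$\gamma\dot\phi$ and $Q\psi$ then remain finite as $\psi\to0$.

We next ask whether one function $f$ can cover the infinite future.
For small $a$, we have $j<\frac32u$. At $j=\frac32u$, Eq.\eqref{j}
and the bound $1+\beta>2\Omega_m$ give $j'<0<u'$. So $j<\frac32u$ at
all times.

Using Eqs.\eqref{dyn} and \eqref{j}-\eqref{kappa}, we regard
$\Delta$ as a continuous function of $(\Omega,y,j,1/x)$ that does
not contain $C$. Consider the compact set $0\le1/x\le25$,
$0\le j\le\frac32u$. At $(\Omega,y)=(0,\frac12)$, we have
\[
\Delta=6+F\big[B(3+\kappa\theta)-B'\big],\qquad B=1-2j,\qquad
B'=-2(1-j)(3u-2j)\le0 .
\]
If $B\ge0$, then $\Delta\ge6$. If $B<0$, then $u>\frac13$ and $x>1$.
In that case $F<\frac35$, $B\ge-\frac12$ and $\kappa<\frac32$, which
gives $\Delta>4$. By uniform continuity, $\Delta$ stays positive on
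this set for $(\Omega,y)$ near $(0,\frac12)$. Together with the
estimate for $x\le\frac1{25}$, this gives an $a_1>0$, independent of
$C$, such that $\Delta>0$ for $a\le a_1$.

For $a\ge a_1$, we use $x(1+2x)\ge\chi$. If $C$ is so small that
$\chi(a_1)\ge3$, then $x\ge1$ and $3x^2\ge\chi$. Both square
brackets in Eq.\eqref{Delta} are bounded by absolute constants, so
$\Delta\ge4\epsilon-K/x$ with an absolute constant $K$. Since
$\epsilon\ge y\Omega$,
\[
(\epsilon x)^2\ge\frac{y^2\Omega^2\chi}{3}=\frac{2\Omega^3a^2}{3C\zeta^3}
\ge\frac{2\,\Omega(a_1)^3a_1^2}{3C\zeta_\infty^3}.
\]
The right side diverges as $C\to0$. For small $C$, we therefore have
$\Delta>0$ for all $a$, and $Q$ decreases from $\infty$ to
$6n^2/\zeta_\infty^2$.

For large $C$, consider the instant at which $x=1$. Since $x<\chi$
while $\chi\le\frac1{25}$, its scale factor tends to infinity with
$C$. In this limit $\beta\to1$, while $\epsilon$, $\epsilon'$ and
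$\beta'$ tend to zero. So do $j<\varrho_m/h$ and $j'$. Equation
\eqref{Delta} gives $\Delta\to-\frac{84}{125}$. Hence $Q'$ changes
sign for all $C$ above some $C_2$. For $0<C\le C_2$, the
inequalities $x(1+2x)\ge a^5Hh/C_2$ and $\psi'\ge uh/H^2$ bound
$\psi(1)$ from below, independently of $C$. We conclude as follows.

\begin{result}\label{R3}
On connection III, every regular reconstruction for $0<a<\infty$
with $\inf f_Q>0$ is given by the regular solution of Eq.\eqref{rec}
for some $C>0$. There are constants $0<C_1\le C_2<\infty$ with the
following properties. For $C<C_1$, this solution defines an analytic
$f$ on $(6n^2/\zeta_\infty^2,\infty)$, with bounded $f_Q>1$, that
reproduces the entire NADE history. For $C>C_2$, it does not define
a single-valued $f$ over the entire history. In particular, $f_Q-1$
cannot be made arbitrarily small if $a_*=\infty$.
\end{result}

We now include radiation. We assume that the present values satisfy
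\begin{equation}\label{radcond}
\Omega_0\ge\frac{\Omega_{m0}}3,\qquad
\frac{\Omega_{r0}\,\Omega_0}{\Omega_{m0}^2}\le\frac1{900}.
\end{equation}
Both conditions hold for $\Omega_{m0}\approx0.3$,
$\Omega_0\approx0.7$ and $\Omega_{r0}\approx9\times10^{-5}$. For
large $C$, the sign of $Q'$ will be governed by
\begin{equation}\label{E}
E=\beta(3+\epsilon+\beta)-\beta',\qquad
\Big(\frac{H\beta}{a^5h}\Big)'=-\frac{HE}{a^5h}.
\end{equation}
We claim that $E\ge\frac38\Omega_m$. With $\delta=1-y$ and
$\ell=\Omega+\frac12\Omega_m\le1$, Eq.\eqref{dyn} gives
\begin{equation}\label{Epoly}
E=(6-3\Omega-\Omega^2)\delta^2
+\big[18-5\Omega+\Omega^2-(6+\Omega)\ell\big]\delta-(7-\Omega)\ell+\Omega .
\end{equation}
For $\delta\ge0$, this increases with $\delta$ and decreases with
$\ell$.

At $y=\frac32$ we would have $\epsilon\le2$ and $y'<0$. So
$y<\frac32$ and $a^3\varrho_D$ is increasing. Equation \eqref{zeta}
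then gives
\[
\frac1y\ge\int_0^1\frac{ds}{\sqrt{\Omega_r+(1-\Omega_r)s}}=\frac2{1+v}.
\]
Thus $\delta\ge d\equiv\frac12(1-v)>0$, and we note that
$\Omega_m+\Omega=4d(1-d)$. It follows that $\Omega_r$ decreases,
while $\Omega/\Omega_m$ and
$\Omega_r\Omega/\Omega_m^2\propto a^2/\zeta^2$ increase.

As long as $\Omega\le\frac13\Omega_m$, we have $\Omega\le d$.
Replacing $\delta$ by $d$ in Eq.\eqref{Epoly} and dropping
non-negative terms gives
\[
E\ge4d+8d^2+12d^3-\Omega\Big(\frac52+6d+7d^2\Big)\ge\frac32d\ge\frac38\Omega_m .
\]
When $\Omega=\frac13\Omega_m$, Eq.\eqref{radcond} gives
$\Omega_r\le\Omega_m/300\le1/400$. From then on, Eq.\eqref{ybound}
gives $\delta\ge\frac9{20}+\frac\Omega5$. With
$\ell\le\frac12(1+\Omega)$, we obtain
\[
E\ge4.465-2.3525\,\Omega-1.4775\,\Omega^2-0.2\,\Omega^3-0.04\,\Omega^4
\ge0.395>\frac38 ,
\]
which proves the claim.

Equations \eqref{rec} and \eqref{f} remain valid with radiation. The
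functions $\tilde H=a^2H$, $\tilde h=a^2h$ and $\epsilon$ are
analytic and positive on $[0,a_*]$. Putting $\mu=1/C$,
$\psi=\mu a^3Z$ and $x=\mu aw$, we get
\[
w(1+2\mu aw)=\tilde H\big(\tilde h+2\mu a\epsilon\tilde H^2Z\big),\qquad
a\frac{dZ}{da}+3Z=\frac{w^2}{\tilde H^3}.
\]
We take the root $w$ that equals $\tilde H\tilde h$ at $\mu a=0$.
The differential equation has the form \eqref{BB} and is linear at
$\mu=0$. For small $\mu$, its solution therefore exists on $[0,a_*]$
and is analytic in $(a,\mu)$. The same is true of
\[
\mu a^4Q=6\mu\tilde H^2-3\tilde H\frac{d}{da}\Big(\frac{\tilde H}{w}\Big),
\]
and hence of $\mu a^4Q'$. At $\mu=0$, $\mu Q$ reduces to
$3H\beta/(a^5h)$. Using Eq.\eqref{E} and
$\Omega_m=\xi a/(3\tilde H^2)$, we find
\[
\mu a^4Q'\big|_{\mu=0}=-\frac{3\tilde H}{\tilde h}\,\frac Ea
\le-\frac{3\xi}{8\tilde H\tilde h}<0 .
\]
This holds on the closed interval $[0,a_*]$, so the sign persists
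for small $\mu>0$.

\begin{result}\label{R4}
Let $\xi_r>0$ and assume Eq.\eqref{radcond}. For every $a_*$ and all
sufficiently large $C$, there is a regular analytic $f$ that
reproduces NADE exactly on connection III for $0<a\le a_*$. It
satisfies $f_Q-1=O(a^3/C)$ uniformly on this interval.
\end{result}

We return to dust and examine the cosmic diagnostics. They depend
only on the expansion history, so their behavior is the known one
for NADE \cite{wc,kim,zh}. We record them for comparison with
\cite{sa}. The equation of state (EoS) parameter satisfies
\begin{equation}
-1<\omega_D=-1+\frac23y<-\frac23,\qquad\omega_D'<0 .
\end{equation}
The model is thus quintessence-like and lies in the freezing region
of the $(\omega_D-\omega_D')$-plane \cite{cl}.

Since $\varrho_D'=-3h$ and $p_D'=(1+\beta)h$, the statefinder pair
\cite{sah} and the squared speed of sound are
\begin{equation}
r=1-(1+\beta)y\Omega,\qquad s=\frac{2(1+\beta)y}{3(3-2y)},\qquad
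\nu_s^2=\frac{p_D'}{\varrho_D'}=-\frac{1+\beta}{3}.
\end{equation}
Hence $r<1$ and $s>0$ at all times. The exact model never enters the
Chaplygin gas region reported in \cite{sa}.

Although $\nu_s^2<0$, this ratio involves only background quantities
and does not describe neighboring solutions of Eq.\eqref{field}. We
test stability directly for homogeneous and isotropic deviations.
Fix a function $f$ from Result \ref{R2} or \ref{R3}, and a finite
$a_*$ up to which $Q'<0$. Then $Q$ and $V$ are known functions of
$\psi$, which extend slightly beyond $\psi(a_*)$. The expanding
solutions of this theory with the same $\xi$ and charge $\lambda C$,
where $\lambda>0$, obey
\begin{equation}\label{sys}
\begin{gathered}
\psi'=\frac{\lambda Ca}{Hb^2},\qquad
b'=\frac{a^3\,[6H^2-Q(\psi)]}{3H},\\
3(1+\psi)H^2=\varrho_m+V(\psi)+\frac{3\lambda C}{2a^2b}.
\end{gathered}
\end{equation}

Let a bar denote the NADE solution, and put $X=\psi/\bar\psi$ and
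$Y=b/\bar b$. As $a\to0$, Eqs.\eqref{chi}-\eqref{Delta} give
\[
\frac{\bar\psi'}{\bar\psi}\to\frac92,\quad\frac{\bar b'}{\bar b}\to-1,\quad
\frac{a^3\bar Q}{3\bar H\bar b}\to1,\quad
\frac{d\ln Q}{d\ln\psi}\to-\frac{11}9,\quad\frac{d\ln V}{d\ln\psi}\to-\frac29 .
\]
Also $a^3\bar H/\bar b\to0$, and the last two terms of the
constraint in Eq.\eqref{sys} are $O(a^2\varrho_m)$. Thus
$H/\bar H\to1$, and the equations for $(X,Y)$ converge to
\begin{equation}\label{lim}
X'=\frac92\Big(\frac{\lambda}{Y^2}-X\Big),\qquad Y'=Y-X^{-11/9}.
\end{equation}
The convergence holds together with first derivatives, uniformly on
compact subsets of $X,Y>0$. In the same sense, the geometric density
$\varrho_D=3H^2-\varrho_m$ satisfies
\begin{equation}\label{ratio}
\frac{\varrho_D}{\bar\varrho_D}\to\frac12\Big(X^{-2/9}+\frac\lambda Y\Big).
\end{equation}

Take $\lambda=1$ and consider the function
\begin{equation}
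L=\frac92\Big(\frac1{\sqrt Y}-\sqrt{XY}\Big)^2+\frac92X^{-2/9}+2\sqrt X ,
\end{equation}
whose sublevel sets are compact in $X,Y>0$. Along Eq.\eqref{lim}, we
have $\partial_YL=-X'$ and
$\partial_XL=Y'+\frac72(Y-X^{-1/2})$. Therefore
\[
L'=\frac{63}4\big(Y-X^{-1/2}\big)\big(Y^{-2}-X\big)\le0 .
\]
A trajectory on which $L'\equiv0$ has constant $X$ and $Y$ with
$Y=X^{-1/2}=X^{-11/9}$, so it is the point $(1,1)$. By LaSalle's
invariance principle \cite{kh}, every trajectory in the quadrant
tends to this point. The Jacobian there has trace $-\frac72$ and
determinant $\frac{13}2$, so its eigenvalues are
$(-7\pm i\sqrt{55})/4$.

To pass to the exact system, fix $0<\sigma<\frac74$. Choose a
quadratic norm in which the linearized flow contracts at a rate
greater than $\sigma$. The point $(1,1)$ solves the exact system for
all $a$, and the Jacobians converge. Hence there are a ball around
$(1,1)$ and an $a_2>0$ such that, inside the ball and for
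$a\le a_2$, the distance to $(1,1)$ decays at least as
$a^{-\sigma}$.

The flow \eqref{lim} carries any given compact set into the ball of
half this radius within a fixed number of e-folds. By continuous
dependence, the exact flow carries it into the full ball, provided
it starts early enough. The decay then holds up to $a_2$, and
Gronwall's inequality extends the estimate over the fixed interval
$[a_2,a_*]$. Using Eq.\eqref{ratio}, we arrive at the following
statement.

\begin{result}\label{R5}
Fix $f$, $\xi$, $C$ and $a_*$ as above. For every compact set
$\mathcal K\subset(0,\infty)^2$ and every $0<\sigma<\frac74$, there
is a constant $M$ with the following property. For all sufficiently
small $a_i$, each solution with charge $C$ and
$(X,Y)(a_i)\in\mathcal K$ exists up to $a_*$ and satisfies
\begin{equation}
|X-1|+|Y-1|+\Big|\frac{\varrho_D}{\bar\varrho_D}-1\Big|
\le M\Big(\frac{a_i}{a}\Big)^{\sigma},\qquad a_i\le a\le a_* .
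\end{equation}
\end{result}

The NADE solution is therefore a tracker, in the sense familiar from
quintessence \cite{tr}. By Eq.\eqref{ratio}, the initial DE density
may differ from the NADE value by any finite factor.

For $\lambda\neq1$, the rescaling $X\to\lambda^{-9/13}X$,
$Y\to\lambda^{11/13}Y$ removes $\lambda$ from Eq.\eqref{lim}. The
attractor of this limiting system then has
$\varrho_D/\bar\varrho_D=\lambda^{2/13}$. Deep in the matter era, a
change of charge thus only replaces $n$ by $\lambda^{1/13}n$.

\section{Conclusions}

We have reconstructed $f(Q)$ gravity from the exact non-interacting
NADE model for all homogeneous and isotropic connections of the flat
FRW universe. Our findings, which refer to dust unless stated
otherwise, are as follows.
\begin{itemize}
\item The coincident connection forces a minimum departure of $f_Q$
from unity, whatever the coefficient of $\sqrt Q$. The second
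connection has no regular reconstruction (Result \ref{R1}).
\item The third connection reproduces NADE exactly up to any
prescribed epoch. Both $f_Q-1$ and its rate of change obey explicit
bounds that can be made arbitrarily small (Result \ref{R2}).
\item For small charge, one analytic $f$ covers the entire history.
This fails for large charge, so the finite epoch in Result \ref{R2}
cannot be removed (Result \ref{R3}).
\item The reconstruction with nearly constant $f_Q$ extends through
a realistic radiation era (Result \ref{R4}).
\item The EoS parameter is quintessence-like and freezing, and the
$(r-s)$ trajectory stays outside the Chaplygin gas region.
\item The solution is a non-linear tracker, although $\nu_s^2<0$
(Result \ref{R5}).
\end{itemize}

For a numerical comparison, we use the published fit of Wei and Cai
\cite{wc2}, which gives $n=2.716$, $\Omega_0=0.705$ and
$\omega_{D0}=-0.794$. Equation \eqref{floor} then requires
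$|f_Q-1|\ge0.033$ at some redshift $z\le1.25$ in every coincident
reconstruction. On the third connection, the choice $a_*=1$ and
$\chi_*=10^{-4}$ keeps $f_Q-1$ below $4\times10^{-5}$ over the whole
past, with the same expansion history. We have made no new fit.
Since the history is exactly that of NADE, the model inherits its
distance constraints, including the preference of later data for
$\Lambda$CDM \cite{xu}.

In comparison with \cite{ma,sa}, our reconstruction uses the true
conformal time and contains the transition from deceleration to
acceleration. In comparison with the numerical treatment of the
third connection for $\Lambda$CDM in \cite{ch}, we have proved
existence, uniqueness and single-valuedness for a dynamical DE
model. The tracking solutions also avoid, up to $a_*$, the sudden
singularities discussed in \cite{gu}.

Three limitations remain. First, we have not located the threshold
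between the two behaviors in Result \ref{R3}. Second, tracking
removes the sensitivity to the initial values of $f_Q$ and the
connection function, but the epoch of DE domination still depends on
the scale in $f$ and on the charge. The coincidence problem is
therefore eased but not solved. Third, our stability result concerns
homogeneous and isotropic deviations only. It does not remove the
ghost reported for inhomogeneous perturbations of non-coincident
$f(Q)$ cosmologies \cite{go}.\\\\
\textbf{Data Availability Statement:} This work is analytical and
generated no data.

\begin{thebibliography}{99}
\bibitem{sn} Riess, A.G. et al.: Astron. J. \textbf{116}(1998)1009;
Perlmutter, S. et al.: Astrophys. J. \textbf{517}(1999)565.
\bibitem{st} Nester, J.M. and Yo, H.J.: Chin. J. Phys.
\textbf{37}(1999)113; Beltr\'an Jim\'enez, J., Heisenberg, L. and
Koivisto, T.: Phys. Rev. D \textbf{98}(2018)044048.
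\bibitem{bj} Beltr\'an Jim\'enez, J., Heisenberg, L., Koivisto, T.
and Pekar, S.: Phys. Rev. D \textbf{101}(2020)103507.
\bibitem{af} Albuquerque, I.S. and Frusciante, N.: Phys. Dark
Universe \textbf{35}(2022)100980.
\bibitem{ho} Hohmann, M.: Phys. Rev. D \textbf{104}(2021)124077;
D'Ambrosio, F., Heisenberg, L. and Kuhn, S.: Class. Quantum Grav.
\textbf{39}(2022)025013.
\bibitem{di} Dimakis, N., Paliathanasis, A., Roumeliotis, M. and
Christodoulakis, T.: Phys. Rev. D \textbf{106}(2022)043509.
\bibitem{pa} Paliathanasis, A., Dimakis, N. and Christodoulakis, T.:
Phys. Dark Universe \textbf{43}(2024)101410.
\bibitem{go} Gomes, D.A., Beltr\'an Jim\'enez, J., Jim\'enez Cano,
A. and Koivisto, T.S.: Phys. Rev. Lett. \textbf{132}(2024)141401.
\bibitem{ya} Yang, Y. et al.: arXiv:2404.12140.
\bibitem{de} De, A. and Paliathanasis, A.: arXiv:2509.14174.
\bibitem{gu} Guzm\'an, M.J., J\"arv, L. and Pati, L.: Phys. Rev. D
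\textbf{110}(2024)124013.
\bibitem{be} Berrabah, A.: arXiv:2612.44554.
\bibitem{ch} Chakraborty, S., Dutta, J., Gregoris, D., Karwan, K.
and Khyllep, W.: J. Cosmol. Astropart. Phys. \textbf{05}(2025)098.
\bibitem{cai} Cai, R.G.: Phys. Lett. B \textbf{657}(2007)228.
\bibitem{wc} Wei, H. and Cai, R.G.: Phys. Lett. B
\textbf{660}(2008)113.
\bibitem{kim} Kim, K.Y., Lee, H.W. and Myung, Y.S.: Phys. Lett. B
\textbf{660}(2008)118.
\bibitem{zh} Zhang, L. et al.: arXiv:0911.2838.
\bibitem{ka} Karami, K. and Abdolmaleki, A.: arXiv:1009.2459.
\bibitem{ma} Mazumdar, R. et al.: Class. Quantum Grav.
\textbf{42}(2025)205010.
\bibitem{sa} Sharif, M. and Ajmal, M.: arXiv:2511.04717.
\bibitem{hi} Hille, E.: \emph{Ordinary Differential Equations in the
Complex Domain} (Wiley, 1976).
\bibitem{cl} Caldwell, R.R. and Linder, E.V.: Phys. Rev. Lett.
\textbf{95}(2005)141301.
\bibitem{sah} Sahni, V., Saini, T.D., Starobinsky, A.A. and Alam,
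U.: JETP Lett. \textbf{77}(2003)201.
\bibitem{kh} Khalil, H.K.: \emph{Nonlinear Systems}, 3rd edition
(Prentice Hall, 2002), Theorem 4.4.
\bibitem{tr} Ratra, B. and Peebles, P.J.E.: Phys. Rev. D
\textbf{37}(1988)3406; Steinhardt, P.J., Wang, L. and Zlatev, I.:
Phys. Rev. D \textbf{59}(1999)123504.
\bibitem{wc2} Wei, H. and Cai, R.G.: Phys. Lett. B
\textbf{663}(2008)1.
\bibitem{xu} Xu, Y.Y. and Zhang, X.: Eur. Phys. J. C
\textbf{76}(2016)588.
\end{thebibliography}

\end{document}
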